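\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\O{{\mathcal{O}}}
\def\V{{\mathcal{V}}}

\begin{document}

\title[Elliptic quotient singularities from plane septics]{KSBA surfaces with elliptic quotient singularities from plane septics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stern and Urz\'ua's theorem says that each of the three elliptic quotient singularities with a rational homology disk smoothing occurs on a smoothable KSBA surface with $\pi_1=1$, $p_g=0$, and $K^2=1,2$. We give a short proof from three arrangements of lines and conics of degree seven. For $K^2=2$, one surface carries the three singularities at once.
\end{abstract}

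\maketitle

\section{Introduction} \label{intro}

A log canonical surface singularity with a smoothing of Milnor number zero, that is, a \textit{rational homology disk smoothing}, is either a \textit{Wahl singularity} $\frac{1}{n^2}(1,na-1)$, $\gcd(n,a)=1$, or one of three quotients of simple elliptic singularities. Following \cite{SU}, we call the latter $\Q Eq$ singularities. Each is resolved by a star of four $\P^1$'s: a \textit{center} $F$ with $F^2=-b$, and three disjoint \textit{legs} $F_i$ with $F_i^2=-b_i$. The possibilities are
$$[b_1,b_2,b_3;b]=[3,3,3;4], \quad [4,2,4;3], \quad [2,3,6;2].$$
Note that $\sum 1/b_i=1$. Wahl and $\Q Eq$ singularities are rational and determined by their resolution graphs \cite{Lau73}, and their rational homology disk smoothings are $\Q$-Gorenstein \cite{Wahl81}, \cite[Theorem 3.4]{Wahl13}.

The main result of Stern and Urz\'ua \cite{SU} places the $\Q Eq$ singularities on the Koll\'ar--Shepherd-Barron--Alexeev (KSBA) boundary of the moduli of simply connected surfaces with $p_g=0$.

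\begin{theorem} \label{main}
Fix $k\in\{1,2\}$ and a $\Q Eq$ singularity. There is a normal rational projective surface $W$, with that singularity and no other, such that $K_W$ is ample, $K_W^2=k$, $q=p_g=0$, and $H^2(W,T_W)=0$. Both $W$ and its nonsingular locus are simply connected. Moreover, $W$ has a $\Q$-Gorenstein smoothing to simply connected surfaces of general type with $p_g=0$ and $K^2=k$.
\end{theorem}

Like \cite{SU}, we follow the strategy of Lee and Park \cite{LP07}: contract curves on a rational surface, and smooth the unwanted singularities. In \cite{SU} there are six constructions. Each has its own elliptic fibration, and its own effective expression for the canonical class, which is tested curve by curve. Here there are three, and no elliptic fibration appears. We start from a plane curve $B$ of degree seven, so that $2K_{\P^2}+B$ is the class of a line. This one relation gives the self-intersections and $K^2$, reduces ampleness to the visible $(-1)$-curves, and proves the rationality of $W$ without the minimal model program. The obstructions vanish essentially because lines and conics move in the plane.

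Arrangements of lines and conics were used for rational blow-downs in \cite{Mih}, and our way of resolving $B$ is the classical one for branch curves of double planes. Other borrowed ideas are credited where they are used. For recent work on rational homology disk degenerations, including non log canonical ones, see \cite{CU26}.

All general arguments are in \S\ref{method}. Two septics for $K^2=1$ are given in \S\ref{one}, and one for $K^2=2$ in \S\ref{two}.

\subsection*{Notation}

We work over $\C$. A curve keeps its name under strict transform, and SNC means simple normal crossings. A chain of $\P^1$'s with self-intersections $-e_1,\ldots,-e_s$ is written $[e_1,\ldots,e_s]$. The chains $[4]$, $[5,2]$, $[4,5,2,2]$ resolve Wahl singularities with $n=2,3,7$. A \textit{meridian} of a curve is a small positive loop around it.

\section{The method} \label{method}

\textbf{Plane septics.} Let $B\subset\P^2$ be a reduced union of lines and smooth conics of total degree $7$. Its singularities are nodes, ordinary triple points, and at most one further point $p$, where two components are simply tangent and a third crosses them transversally. We may also \textit{mark} one ordinary triple point $o$. We require:
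\begin{itemize}
\item[(A)] The three components through $p$, if $p$ exists, have no other common point. Every other component is a line with at most two triple points.
\item[(B)] If $o$ is marked, then it lies on three lines of $B$, and every other line through $o$ contains a nonsingular point of $B$.
\end{itemize}

Blow up $p$, and then the point over $p$ common to the two tangent components. Call the exceptional curves $A$ and $C$, in that order, and the surface $Y_1$. Thus $C$ meets $A$ and the two tangent components, and $A$ meets the third component. If there is no $p$, put $Y_1=\P^2$. Let $Y\to Y_1$ be the blow-up of the ordinary triple points. Let $B_Y$ be the reduced total transform of $B$, omitting the exceptional curve $E_o$ over $o$ if $o$ is marked. It is an SNC union of $\P^1$'s.

Let $\Lambda$ be the strict transform of a general line, taken through $o$ if $o$ is marked. Blowing up a point of multiplicity $3$ of a curve, and adding the exceptional curve to its strict transform, replaces $2K+(\text{curve})$ by its pullback. Hence
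\begin{equation} \label{key}
2K_Y+B_Y\sim \Lambda .
\end{equation}

Next we choose some nodes of $B_Y$ to \textit{keep}, and blow up all the others. At a few of the blown-up nodes we go on. The \textit{arrow} $\Gamma\xrightarrow{j}\Gamma'$, placed at a node of $\Gamma\cap\Gamma'$, means that we blow up $j$ more times, always where the newest exceptional curve meets $\Gamma'$. We omit $j$ when $j=1$. The node is then replaced by the chain
$$\Gamma,\ \underbrace{(-2),\ldots,(-2)}_{j},\ (-1),\ \Gamma' .$$
Its $(-2)$-curves form a \textit{tail} attached to $\Gamma$. Over each blown-up node, with or without an arrow, there is exactly one $(-1)$-curve, which we call a \textit{bridge}.

Let $Z$ be the resulting surface, and let $D\subset Z$ be the strict transform of $B_Y$ together with the tails. In our examples, every connected component of $D$ is in the following table.
$$
\renewcommand{\arraystretch}{1.3}
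\begin{array}{|c|c|}
\hline
\textbf{Configuration} & \textbf{Coefficients in } \Delta\\
\hline
\Q Eq \text{ star} & 1 \text{ on } F, \quad 1-\frac{1}{b_i} \text{ on } F_i\\
{[4]} & \frac12\\
{[5,2]} & \frac23,\ \frac13\\
{[4,5,2,2]} & \frac57,\ \frac67,\ \frac47,\ \frac27\\
\hline
\end{array}
$$
These are configurations of rational singularities, so by \cite[Theorem 2.3]{Art62} there is a contraction $f\colon Z\to X$ of $D$ onto a normal projective surface. It is $\Q$-factorial. The second column records the divisor $\Delta$ defined by $f^*K_X=K_Z+\Delta$.
\bigskip

\textbf{Obstructions.} For an SNC divisor $T$ on a nonsingular surface $S$, put $\V(S,T)=\Omega^1_S(\log T)\otimes\O_S(K_S)$. The first lemma uses the device of adding curves one at a time, as in \cite{LP07,PSU13}.

\begin{lemma} \label{global}
We have $H^0(\V(Z,D))=0$.
\end{lemma}

\begin{proof}
Two operations preserve the vanishing of $H^0(\V(S,T))$.

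(i) Blow up points, and replace $T$ by any SNC divisor made of components of $T$ and exceptional curves. Indeed, a section upstairs gives a section of $\V(S,T)$ outside a finite set, and this extends to $S$.

(ii) Add to $T$ a curve $\Gamma\cong\P^1$ with $\Gamma^2\geq-1$, keeping the divisor SNC. Indeed, $K_S\cdot\Gamma<0$, and we have the residue sequence
$$0\to\V(S,T)\to\V(S,T+\Gamma)\to\O_\Gamma(K_S)\to0.$$

Start with $H^0(\V(\P^2,0))=0$. If $p$ exists, pass to $(Y_1,A+C)$ and add the three components through $p$. Then pass to $Y$, including all exceptional curves, and add the remaining lines. Condition (A) allows these additions. Finally apply (i) to $Z\to Y$.
\end{proof}

The passage from $Z$ to $X$ is known \cite{LP07,SU,CU26}; in \cite{SU} it is derived from tautness. Here is a direct argument.

\begin{lemma} \label{local}
We have $H^2(X,T_X)=0$.
\end{lemma}

\begin{proof}
By Serre duality, $H^2(X,T_X)^\vee=\operatorname{Hom}(T_X,\omega_X)$, and this embeds in the space of algebraic sections of $\V=\V(Z,D)$ over $Z\setminus D$. By Lemma \ref{global}, it suffices to show that such a section $\eta$ has no poles. Suppose it has polar divisor $N>0$ on some connected component of $D$, and view $\eta$ as a section of $\V(N)$ near that component.

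For a curve $\Gamma$ of that component, meeting $v$ other curves of $D$, put $d_\Gamma=(K_Z+N)\cdot\Gamma$. The residue along $\Gamma$ gives an exact sequence
\begin{equation} \label{res}
0\to\O_{\P^1}(d_\Gamma+v-2)\to\V(N)|_\Gamma\to\O_{\P^1}(d_\Gamma)\to0 .
\end{equation}
If $\Gamma\leq N$, then $\eta|_\Gamma\neq0$, so either $d_\Gamma\geq0$, or $\Gamma$ is a center and $d_\Gamma=-1$. If $\Gamma\not\leq N$, then $d_\Gamma\geq K_Z\cdot\Gamma\geq0$. But $(K_Z+N)\cdot N\leq-2$, because the singularity is rational \cite{Art62}. So the component is a star, $d_F=-1$, and $F$ has multiplicity $m\geq2$ in $N$.

The divisor $\Theta=F+\sum F_i/b_i$ satisfies $\Theta\cdot F_i=0$ and $K_Z\cdot\Theta=-F\cdot\Theta=b-1$. Thus
$$-1+\sum d_{F_i}/b_i=(K_Z+N)\cdot\Theta=(b-1)(1-m)\leq-1,$$
and so $d_{F_1}=0$. By \eqref{res}, $\eta|_F$ vanishes nowhere and has residue zero along $F$. By \eqref{res} again, $\V(N)|_{F_1}\cong\Omega^1_Z(\log D)|_{F_1}$ has only one section up to scalars. It is $dg/g$, where $g$ is a function near $F_1$ with divisor $F_1+b_1F$; such a $g$ exists since this divisor has degree $0$ on the negative rational curve $F_1$. So $\eta|_{F_1}$ is a nonzero multiple of $dg/g$, whose residue along $F$ at $F\cap F_1$ is $b_1\neq0$. This is a contradiction.
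\end{proof}
\bigskip

\textbf{Self-intersections and $K^2$.} For a component $\Gamma$ of $B_Y$, the number $\Lambda\cdot\Gamma$ is $0$ if $\Gamma$ is exceptional or a line through $o$, and is the degree of $\Gamma$ otherwise. Let $\kappa(\Gamma)$ be the number of kept nodes on $\Gamma$, and let $j(\Gamma)$ be the sum of the labels of the arrows pointing to $\Gamma$.

\begin{lemma} \label{numbers}
On $Z$ we have
$$-\Gamma^2=4+\Lambda\cdot\Gamma-\kappa(\Gamma)+j(\Gamma).$$
If $\kappa$ nodes are kept in all, then $K_X^2=\kappa-3$ when a point is marked, and $K_X^2=\kappa-5$ otherwise.
\end{lemma}

\begin{proof}
On $Y$, equation \eqref{key} and adjunction give $(B_Y-\Gamma)\cdot\Gamma-\Gamma^2=4+\Lambda\cdot\Gamma$. The left side is the value of $-\Gamma^2$ after blowing up every node once. The first formula follows.

By the table, $K_X^2-K_Z^2=K_Z\cdot\Delta$ is the number of curves in $D$. Let $B_Y$ have $r$ components and $s$ nodes. Each curve in a tail costs one blow-up, so $K_X^2=K_Y^2+r-s+\kappa$. By \eqref{key},
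$$r-s=\chi(\O_{B_Y})=-\tfrac12(\Lambda-2K_Y)\cdot(\Lambda-K_Y).$$
Hence $K_X^2=\kappa-\frac12(\Lambda^2-3K_Y\cdot\Lambda)$. The pair $(\Lambda^2,K_Y\cdot\Lambda)$ is $(0,-2)$ when a point is marked, and $(1,-3)$ otherwise.
\end{proof}
\bigskip

\textbf{Ampleness.} Only exceptional curves need to be tested.

\begin{lemma} \label{ample}
Assume that $K_X^2>0$, and that $\Delta\cdot E>1$ whenever $E$ is a bridge or $E_o$. Then $K_X$ is ample.
\end{lemma}

\begin{proof}
By Nakai--Moishezon, we need $K_X\cdot f(\Gamma)>0$ for each irreducible curve $\Gamma\not\subset D$. If $\Gamma$ is exceptional over $\P^2$, then it is a bridge or $E_o$, and $K_X\cdot f(\Gamma)=\Delta\cdot\Gamma-1>0$.

Let $\Gamma$ be any other curve. Each point blown up in $Z\to Y$ has multiplicity at most $2$ on the strict transform of $B_Y$. So \eqref{key} gives
$$2K_X\sim f(\Lambda)+R,$$
with $R$ effective and supported on images of bridges. It is therefore enough that $f(\Gamma)$ meet $f(\Lambda)$. Now $\Gamma$ meets $\Lambda$ unless it is a line through $o$. In that case, by (B), it meets in $Z$ a component of $B$ not through $o$. The curve $\Lambda$ meets this component too, and $f$ contracts it.
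\end{proof}

The number $\Delta\cdot E$ is the sum of the coefficients of the curves that $E$ meets. In the examples, every component of $B_Y$ has coefficient $>\frac12$, except for two curves in \S\ref{MN}, which are disjoint on $Y$ and have coefficient $\frac12$. So $\Delta\cdot E>1$ for $E_o$, which meets three such components, and for all bridges without an arrow. Only the arrows remain to be tested, and each example has two.
\bigskip

\textbf{Loops.} Put $G=\pi_1(Z\setminus D)$. It is a quotient of $\pi_1(\P^2\setminus B)$. By Zariski's theorem, $\pi_1(\ell\setminus B)\to\pi_1(\P^2\setminus B)$ is onto for a general line $\ell$. In particular, $G$ is generated by meridians of components of $B$.

We use Mumford's plumbing relations \cite{Mum61} in the following form. Let $T\subset Z$ be a tree of $\P^1$'s with $T\cup D$ SNC, and let $U$ be a regular neighborhood of $T$. Then $\pi_1(U\setminus D)$ is generated by one meridian $x_\Gamma$ for each component $\Gamma$ of $T$, and one for each other branch of $D$ crossing $T$. They can be chosen so that, for each $\Gamma\subset T$, the power $x_\Gamma^{-\Gamma^2}$ is the product, in some order, of the meridians of the components and branches crossing $\Gamma$. Of course $x_\Gamma=1$ if $\Gamma\not\subset D$. We record three consequences, also used in \cite{LP07,SU}. The first two hold up to conjugation in $G$.
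\begin{itemize}
\item The two curves joined by a bridge have inverse meridians.
\item In a star, $x_F=x_{F_i}^{b_i}$.
\item In a Wahl chain, the orders of the meridians divide $n^2$.
\end{itemize}
\bigskip

\textbf{Smoothing.} When $H^2(X,T_X)=0$, any choice of deformations of the singularities of $X$ over a small disk is induced by a deformation of $X$ \cite[Proposition 6.4]{Wahl81}, \cite[Lemma 1]{Man91}.

\begin{proposition} \label{smooth}
Assume that $K_X$ is ample and $G=1$. Let $P\in X$ be a $\Q Eq$ point such that the components of $B$ contracted to $P$ have total degree at least $2$. Then Theorem \ref{main} holds for this singularity and $k=K_X^2$.
\end{proposition}

\begin{proof}
By Lemma \ref{local}, there is a deformation of $X$ which is trivial at $P$ and is a rational homology disk smoothing at the other singular points. Let $W$ be a nearby fiber. The family is $\Q$-Gorenstein, so $K_W$ is ample and $K_W^2=K_X^2$. As $Z$ is rational and $X$ has rational singularities, $q=p_g=0$ for $X$, and hence for $W$. The relative tangent sheaf is flat over the disk, and restricts to the tangent sheaf of each fiber outside finitely many points. So $H^2(W,T_W)=0$ by semicontinuity.

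Up to homotopy, the nonsingular locus of $W$ is obtained from $Z\setminus D$ by gluing Milnor fibers along links. A Milnor fiber is a Stein surface, so it is built from its boundary with handles of index $\geq2$. Thus this locus is simply connected, and so is the normal surface $W$. The same arguments, applied to $W$ and a rational homology disk smoothing of $P$, give the last sentence of the theorem.

It remains to see that $W$ is rational. Resolve $P$ in the whole family. Let $D'$ be the part of $D$ not over $P$. By Castelnuovo's criterion, and semicontinuity for the reflexive sheaf $\O(2K)$ of the total space, it suffices to show that $2K_Z$ has no nonzero section over $Z\setminus D'$. The polar divisor $N$ of such a section satisfies $(N-2\Delta)\cdot\Gamma=(2K_Z+N)\cdot\Gamma\geq0$ for all $\Gamma\subset D$. So $N\leq2\Delta$ by negative definiteness. A center $F$ of multiplicity $2$ in $N$ would give $(2K_Z+N)\cdot F\leq-4+3<0$, so $N$ is reduced. We get a bicanonical form on $\P^2$ with at most simple poles along a curve of degree $\leq5$, which is impossible.
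\end{proof}

\section{$K^2=1$} \label{one}

In both examples, $B$ consists of three lines through the marked point $o$ and a quartic not through $o$. The components of the quartic have no common point. By the general choice of $o$, a line through $o$ which is not in $B$ contains at most one singular point of the quartic. This gives (B), and (A) is clear.

\subsection{$[3,3,3;4]$} \label{W}

Take four general lines $L_0,L_1,L_2,L_3$, a general point $o$, and three general lines $V_1,V_2,V_3$ through $o$. Keep the four nodes
$$L_0\cap V_1,\quad L_0\cap V_2,\quad L_0\cap V_3,\quad L_1\cap L_2,$$
and use the arrows $L_3\to L_2$ and $L_2\xrightarrow{2}L_0$. By Lemma \ref{numbers}, $K_X^2=1$ and $D$ consists of
\begin{gather*}
V_1,V_2,V_3;L_0=[3,3,3;4],\\
L_1,L_2,\text{tail}=[4,5,2,2],\qquad L_3,\text{tail}=[5,2].
\end{gather*}
On the bridges of the two arrows, $\Delta$ has degrees $\frac13+\frac67$ and $\frac27+1$. So $K_X$ is ample.

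A bridge joins $L_1$ and $L_3$, whose meridians have orders dividing $49$ and $9$. So both meridians are trivial. Bridges join $L_1$ to $L_0$ and to each $V_i$, and join $V_1$ to $L_2$. Hence $G=1$. Proposition \ref{smooth} applies to the star, which contains four lines.

\subsection{$[4,2,4;3]$ and $[2,3,6;2]$} \label{MN}

Take a smooth conic $Q$ and a point $p\in Q$. Let $L_1$ be the tangent line at $p$, let $L_2$ be a general line through $p$, and let $L_0$ be a general line. Let $V_1,V_2$ be general lines through a general point $o\in L_1$. On $Y$, the curve $C$ meets $A$, $Q$ and $L_1$. Keep the four nodes
$$L_0\cap L_1,\quad L_0\cap L_2,\quad C\cap A,\quad C\cap Q.$$
Use the arrow $C\to L_1$, and the arrow $L_0\to Q$ at one of the two points of $L_0\cap Q$. By Lemma \ref{numbers}, $K_X^2=1$ and $D$ consists of
\begin{gather*}
L_1,\text{tail},L_2;L_0=[4,2,4;3],\qquad \text{tail},A,Q;C=[2,3,6;2],\\
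V_1=[4],\qquad V_2=[4].
\end{gather*}
On the bridges of the two arrows, $\Delta$ has degrees $\frac12+\frac34$ and $\frac12+\frac56$. So $K_X$ is ample.

The bridge between $V_1$ and the leg $L_2$ gives $x_{L_2}^4=1$, so the meridian of the center $L_0$ is trivial. Bridges join $L_0$ to $V_1$ and $V_2$, and join $V_1$ to $L_2$ and $Q$. So these four curves have trivial meridians. Finally $E_o$ crosses only $V_1$, $V_2$ and $L_1$, so its relation kills the meridian of $L_1$. Hence $G=1$. Proposition \ref{smooth} applies to both stars, which contain three lines and a conic respectively.

\section{$K^2=2$} \label{two}

\subsection{$[3,3,3;4]$, $[4,2,4;3]$ and $[2,3,6;2]$}

Take four distinct points $p,q_1,q_2,q_3$ on a smooth conic $Q$. Let $L_1=\overline{q_1q_3}$ and $L_2=\overline{q_2q_3}$. Let $Q'$ be a general conic of the pencil spanned by $Q$ and $\overline{pq_1}+\overline{pq_2}$. It cuts $2p+q_1+q_2$ on $Q$, and it is smooth and transversal to $L_1$ and $L_2$, because $Q$ is. Let $L_0$ be a general line through $p$, and put
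$$B=Q+Q'+L_0+L_1+L_2.$$
Its singularities are $p$, the ordinary triple points $q_1,q_2,q_3$, and nodes. Condition (A) holds, and no point is marked. Let $E_i$ be the exceptional curve over $q_i$. Then $E_i$ meets $Q,Q',L_i$ for $i=1,2$, the curve $E_3$ meets $Q,L_1,L_2$, and $C$ meets $A,Q,Q'$. Keep the seven nodes
$$Q\cap E_i\ \ (i=1,2,3),\quad L_0\cap L_1,\quad L_0\cap L_2,\quad C\cap A,\quad C\cap Q',$$
and use the arrows $C\to Q$ and $L_0\to Q'$. By Lemma \ref{numbers}, $K_X^2=2$ and $D$ consists of
\begin{gather*}
E_1,E_2,E_3;Q=[3,3,3;4],\qquad L_1,\text{tail},L_2;L_0=[4,2,4;3],\\
\text{tail},A,Q';C=[2,3,6;2].
\end{gather*}
On the bridges of the two arrows, $\Delta$ has degrees $\frac12+1$ and $\frac12+\frac56$. So $K_X$ is ample.

To compute $G$, we use the classical idea of moving a general line close to a component of $B$ (compare \cite{Nori83}). Let $T\subset Z$ be the full preimage of the line $L_1$. It is a tree formed by $L_1$, $E_1$, $E_3$ and five bridges. Two of these join $L_1$ to $E_1$ and $E_3$. The others join $L_1$ to $Q'$, $E_1$ to $Q'$, and $E_3$ to $L_2$. A neighborhood $U$ of $T$ contains the general lines close to $L_1$, so $\pi_1(U\setminus D)\to G$ is onto by Zariski's theorem.

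Let $x$ be the meridian of $L_1$ among Mumford's generators of $\pi_1(U\setminus D)$. The relations at the bridges give $x_{E_1}=x_{E_3}=x^{-1}$, and show that the three branches of $Q'$ and $L_2$ have meridians $x^{\pm1}$. The remaining branches are one of $L_0$, crossing $L_1$, and two of $Q$, crossing $E_1$ and $E_3$. By the relations at $L_1$, $E_1$, $E_3$, their meridians are $x^4$, $x^{-3}$, $x^{-3}$. Thus $G$ is cyclic, generated by $x$. Now $L_0$ meets $Q$ at a point other than $p$, and the bridge there gives $x^4x^{-3}=1$. Hence $G=1$.

The three stars contain a conic, three lines, and a conic respectively. So Proposition \ref{smooth} applies to each of them, and the proof of Theorem \ref{main} is complete. \qed
\bigskip

Two remarks to close.

\textbf{(1)} The last surface $X$ is itself a smoothable KSBA surface, and it is a common degeneration of the three surfaces $W$ with $K^2=2$.

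\textbf{(2)} The strict inequality in Lemma \ref{ample} is a real constraint on the choice of examples. In the arXiv version of \cite{SU}, the expressions for $f^*K_X$ in \S3.1 and \S3.2 have degree zero on the curves called $G_4$ and $G_5$ there, respectively, and the images of these curves pass through the $\Q Eq$ point. Our examples are independent of those.

\end{document}
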